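# Affine $\mathfrak{gl}_n$ acts on the homology of parabolic sheaves on every surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finkelberg and Kuznetsov conjectured that Hecke correspondences define an action of $\widehat{\mathfrak{gl}}_n$ on the cohomology of moduli spaces of stable parabolic sheaves on a surface. Using virtual classes, we construct this action for every smooth projective surface $S$, every smooth curve $C\subset S$ and every rank $nr$, with no smoothness assumption on the moduli spaces. The action extends to the current superalgebra over $H^*(C)$ and to the Heisenberg algebra of $H^*(S)$. The module of Finkelberg and Kuznetsov is the top-degree part of a special case, in which we determine the whole homology.

## 1. Introduction

### 1.1. Setting

Let $S$ be a smooth connected complex projective surface and $\iota:C\hookrightarrow S$ a smooth connected curve. Put $d=C^2$, $\tau=c_1(T_C)$ and $\chi=2-2g(C)$. Fix $n,r\ge1$ and put $N=nr$. Coefficients are rational, and commutators are supercommutators.

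A *parabolic sheaf* is a sequence of coherent sheaves $(E_i)_{i\in\mathbb Z}$ with maps $y:E_i\to E_{i+1}$ and compatible identifications $E_{i+n}=E_i(C)$ under which $y^n$ is the canonical map. Equivalently, it is a coherent sheaf on the $n$-th root stack of $(S,C)$ [BV]. Locally it is a $\mathbb Z/n$-graded module over the regular ring $\mathcal O_S[y]/(y^n-z)$, where $z$ is an equation of $C$. Local freeness, duals and Ext refer to this description.

A torsion-free $E$ has *type $r$* if every $\mathrm{gr}_iE=E_i/E_{i-1}$ has rank $r$ on $C$. The case of [FK] is $r=1$. Let $Y$ be any of the following disjoint unions of quasi-projective schemes.

* **(a)** The coarse moduli space of $\mu$-stable parabolic sheaves of type $r$, for any fixed polarization and weights, with all Chern classes allowed [MY].
* **(b)** The Quot scheme of finite-colength subsheaves of a fixed locally free parabolic sheaf $\mathcal E$ of type $r$.
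* **(c)** The locus $K$ in (b) where the quotient is supported on $C$.

### 1.2. Previous results

For $r=1$, Finkelberg and Kuznetsov [FK] constructed a geometric action of $\widehat{\mathfrak{sl}}_n$, of level $d+n\chi$, on the space $\mathbf M$ spanned by the top-dimensional components of $K$. They extended it to $\widehat{\mathfrak{gl}}_n$ by explicit formulas and asked whether this extension is geometric. In [FK, §1.3] they conjectured that the Hall algebra of the cyclic quiver, and $\widehat{\mathfrak{gl}}_n$, act on the cohomology of the spaces (a).

Finkelberg, Gaitsgory and Kuznetsov [FGK] obtained the Hall algebra and $\widehat{\mathfrak{sl}}_n$ actions for certain smooth moduli spaces on $\mathbb P^1\times\mathbb P^1$. For framed sheaves on that surface (affine Laumon spaces), torus localization gives actions of the affine Yangian, the quantum toroidal algebra and $U_q(\widehat{\mathfrak{gl}}_n)$, with descriptions as Verma or dual Verma modules [FFNR, T, Ne1, Sh].

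For $n=1$, Heisenberg actions on smooth moduli spaces are due to Nakajima, Grojnowski and Baranovsky [Na, G, B]. Larger algebras act when $K_S$ is trivial or has negative degree [Ne2, P]. On an arbitrary surface, Mellit, Minets, Schiffmann and Vasserot [MMSV] obtain a two-sided action on the subspace of tautological classes, and conjecture that it extends to all of the homology.

### 1.3. New results

A *segment* $\theta=[i,j)$, with $i<j$, is taken modulo translation by $n$. It labels the representation of the cyclic quiver with basis $v_i\mapsto\dots\mapsto v_{j-1}\mapsto0$. Nilpotent representations $M_\kappa$ correspond to multisets $\kappa$ of segments. The *Hall algebra* has basis $[\kappa]$ and product $[\kappa][\kappa']=\sum g^{\kappa''}_{\kappa\kappa'}[\kappa'']$. Here $g^{\kappa''}_{\kappa\kappa'}$ is the Euler characteristic of the variety of submodules of $M_{\kappa''}$ isomorphic to $M_\kappa$ with quotient isomorphic to $M_{\kappa'}$.

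Let $\epsilon:H^*(C)\to H^0(C)=\mathbb Q$ be the projection. Define $\mathfrak g=\mathfrak{gl}_n[t^{\pm1}]\otimes H^*(C)\oplus\mathbb Q\mathbf c$, with $\mathbf c$ central, by
$$[xt^k\gamma,\;x't^l\gamma']=[x,x']t^{k+l}\gamma\gamma'+k\,\delta_{k+l,0}\,(x|x')\,\epsilon(\gamma\gamma')\,\mathbf c,$$
$$(x|x')=r\big((d+n\chi)\operatorname{tr}(xx')-\chi\operatorname{tr}x\operatorname{tr}x'\big).$$
Extend the matrix units to all $i,j\in\mathbb Z$ by $\mathsf E_{i+kn,j}=\mathsf E_{ij}t^k$ and $\mathsf E_{i+n,j+n}=\mathsf E_{ij}$. Let $\mathfrak n_+$ and $\mathfrak n_-$ be spanned by the $\mathsf E_{ji}$ and the $\mathsf E_{ij}$, respectively, with $i<j$.

The operators in the following theorem are defined in §3 by Hecke correspondences with virtual classes.

**Theorem A.** *For all $S,C,n,r$ and each $Y$ as above:*

1. *$\mathfrak g$ acts on $H_*(Y)$ with $\mathbf c=1$. For $i<j$, the element $\mathsf E_{ji}\gamma$ acts by $e_{[i,j)}(\gamma)$ and $\mathsf E_{ij}\gamma$ acts by $f_{[i,j)}(\gamma)$.*
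2. *The map $[\kappa]\mapsto\mathbf e_\kappa$ is an action of the Hall algebra.*
3. *In cases (a) and (b), the operators $q_k(\lambda)$, for $k\neq0$ and $\lambda\in H^*(S)$, satisfy*
$$[q_k(\lambda),q_l(\lambda')]=Nk\,\delta_{k+l,0}\int_S\lambda\lambda'.$$
*They commute with $\mathfrak{sl}_n[t^{\pm1}]\otimes H^*(C)$, and $\mathrm{Id}\,t^k\gamma$ acts by $q_k(\iota_*\gamma)$.*

Dualizing gives the actions on cohomology. For $n=1$, part 3 extends Baranovsky's theorem to the whole homology of possibly singular moduli spaces on any surface.

Finkelberg and Kuznetsov also expected the correspondences to be equidimensional. We prove this only in the unobstructed case, where the virtual classes are fundamental classes. The class $\beta$ of a finite-length sheaf and its total length $|\beta|$ are defined in §2.

**Theorem B.** *Let $Y_0$ be a connected component of (a) on which $H^2(\mathcal Hom(E,E))=0$. The space of pairs $E'\subset E$, with $E\in Y_0$ and $E/E'$ of class $\beta$ supported on $C$, has pure dimension $\dim Y_0+r|\beta|$. Its irreducible components are indexed by the $\kappa$ with $\dim M_\kappa=\beta$, and their fundamental classes induce the $\mathbf e_\kappa$.*

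**Theorem C.** *Let $r=1$ and $n\ge2$. Then $H_*(K)$ is a Verma module over $\mathfrak g$: it is freely generated over $U(\mathfrak n_+\otimes H^*(C))$ by the lowest weight vector $v_0=[\mathcal E]$. Its top-degree part $\mathbf M$ is a Verma module over $\widehat{\mathfrak{gl}}_n$.*

In §6.4 we compare this with the operators of [FK]. Their Heisenberg annihilation operators turn out to be geometric, up to sign, once their constant $d+n\chi$ is replaced by $d$.

**Method.** The dimension counts of Nakajima and Baranovsky are not available on obstructed moduli spaces. We perturb a presentation of the family of sheaves near the points of modification only. This gives a family of germs for which the counts hold. There we prove the relations as identities of bivariant classes, and then we pull them back. The virtual classes follow [KV]. The two explicit computations in §5.3 adapt arguments of Neguţ [Ne2] and Nakajima [Na, Ch. 9].

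## 2. Sheaves of finite length

The *class* of a finite-length parabolic sheaf $F$ is $\beta=(\operatorname{length}F_i)_{i\in\mathbb Z/n}$. Put $|F|=|\beta|=\sum\beta_i$ and $\delta=(1,\dots,1)$. Let $\mathfrak T_\beta$ be the stack of such sheaves, and $\mathfrak T^C_\beta$ the reduced substack of those supported on $C$.

Choose analytic coordinates $(u,z)$ at a point of $C=\{z=0\}$. A finite-length sheaf supported nearby is a $\mathbb Z/n$-graded vector space with commuting operators $u$ of degree $0$ and $y$ of degree $1$. If $F$ is supported on $C$, forgetting $u$ gives a module $M_\kappa$, and we call $\kappa$ the *shape* of $F$. Such an $F$ is *regular* if its shape at each support point is a single segment. This means that $F/yF$ has length at most $1$ at each point, which is an open condition.

Suppose $F$ is regular, supported at one point, and $|F|=\ell$. By Nakayama's lemma, its deformations over a local base $R$ have the form
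$$R[y]/(a(y)),\qquad u=b(y^n).\tag{2.1}$$
Here $a$ is monic of degree $\ell$ and homogeneous modulo $n$, and $\deg_y b(y^n)<\ell$. The pairs $(a,b)$ form a smooth chart of $\mathfrak T$.

**Lemma 1.**

1. *Sheaves of class $\beta\ne0$ supported at a fixed point of $S$ form a stack of dimension at most $-1$.*
2. *The regular locus of $\mathfrak T_\beta^C$ is smooth of dimension $0$, with one connected component $\mathfrak T^\circ_\kappa$ for each shape. Its complement has negative dimension.*
3. *Every sheaf of shape $\kappa$ lies in the closure $\mathfrak T_\kappa$ of $\mathfrak T_\kappa^\circ$.*

*Proof.* Fix a point of $C$ and a shape $\kappa$ with $m$ segments. Then $u$ is a nilpotent element of $\operatorname{End}M_\kappa$. The semisimple quotient of this algebra is a product of matrix algebras whose sizes add up to $m$. So the nilpotent elements form an irreducible subvariety of codimension $m$. Since $\operatorname{Aut}M_\kappa$ is open in $\operatorname{End}M_\kappa$, these sheaves form an irreducible stack of dimension $-m$. Away from $C$, parabolic sheaves are ordinary sheaves and the case $n=1$ applies. This proves 1.

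Sheaves on $C$ with $j$ support points and $m$ segments therefore form a stack of dimension $j-m$, which is negative unless they are regular. In (2.1), the reduced stack $\mathfrak T^C$ is $\{a=y^\ell\}$, and the support point is $u=b(0)$. This proves 2.

For 3, work at one support point. Decompose $M_\kappa$ into segments, and let $u'$ act on them by distinct scalars. For small generic $s$, the operator $u+su'$ has $m$ distinct eigenvalues, so it defines a regular sheaf of shape $\kappa$. ∎

For a list $\kappa=(\theta_1,\dots,\theta_m)$, let $A^\circ_\kappa\subset\mathfrak T\times C^m$ parametrize regular sheaves with shapes $\theta_j$ at distinct points $x_j$. It is smooth over $C^m$, and finite étale of degree $|\operatorname{Aut}\kappa|$ over $\mathfrak T_\kappa^\circ$. Here $\operatorname{Aut}\kappa$ is the group of permutations preserving the list. Let $A_\kappa$ be the closure of $A^\circ_\kappa$. Its regular part is exactly $A_\kappa^\circ$.

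Let $D_k\subset\mathfrak T_{k\delta}\times S$ be the closure of the locus of pairs $(\mathcal O_\xi,x)$, where $x\notin C$ and $\xi$ is a curvilinear subscheme of length $k$ at $x$. It is integral of dimension $1$.

**Lemma 2.** *The Gysin restriction of $[D_k]$ to $C\subset S$ is $\sum_\theta[A_\theta]$, summed over the $n$ segments of length $kn$.*

*Proof.* By Lemma 1 it suffices to compute on the regular locus. In (2.1), $D_k$ is given by $a=(y^n-z_0)^k$, with marked point $(b(z_0),z_0)$. This is smooth over $S$, and $z_0=0$ cuts out $A^\circ_\theta$. ∎

## 3. Hecke operators

### 3.1. Bivariant classes

For a map $f:Z\to T$ of locally compact spaces, put
$$H_v(Z/T)=\operatorname{Hom}(Rf_!\mathbb Q,\mathbb Q[-2v]).$$
We use the standard properties of these groups [FM]:

* They have products, proper pushforward and arbitrary base change.
* A class vanishing on an open subset of $Z$ is pushed forward from the complement.
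* Base change along an affine-space bundle is bijective.
* If $T\to B$ is smooth of relative dimension $e$, then $H_v(Z/T)=H_{v+e}(Z/B)$. In particular, for smooth $T$ we get Borel–Moore homology.

Quotient stacks are treated by the Borel construction [EG].

We write $\dim X\le D$ if $H^j_c(X,\mathcal F)=0$ for all $j>2D$ and all sheaves $\mathcal F$. For varieties this is the usual dimension. Such a bound can be checked on a finite stratification. By the Leray spectral sequence, bounds for the base and the fibres of a map add.

**Lemma 3.** *Suppose all fibres of $f:G\to B$ have dimension at most $D$. A class in $H_D(G/B)$ is zero if, for every $b$, it vanishes on an open subset of $G_b$ whose complement has dimension less than $D$.*

*Proof.* The complex $Rf_!\mathbb Q$ lies in degrees at most $2D$. So the class is a map of sheaves $R^{2D}f_!\mathbb Q\to\mathbb Q$, and its vanishing can be checked on stalks. The group $H^{2D}_c$ of the given open subset surjects onto the stalk $H_c^{2D}(G_b)$. ∎

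### 3.2. Virtual classes

Let $\Lambda$ be a product of copies of $C$ and $S$; its coordinates are the *marked points*. Let $T\to\Lambda$ be a quasi-projective scheme. Let $I\subset\mathcal O_{T\times S}$ be the product of the ideals of the graphs of the marked points, and put $\Gamma=V(I)$.

A *family over $T$* is a $T$-flat parabolic sheaf $E$ whose fibres are torsion-free of rank $N$ and type $r$. It need only be defined on a quasi-projective scheme $U$ with an étale map $U\to T\times S$ that is an isomorphism over $\Gamma$. The family is *global* if $U=T\times S$. Every family has a locally free resolution
$$0\to V_1\xrightarrow{\varphi}V_0\to E\to0 .$$
Near a point of $C$, a locally free $V$ is a sum of the line bundles representing the functors $F\mapsto F_i$, with multiplicities $\operatorname{rk}\mathrm{gr}_iV$. Hence, for $F$ of finite length,
$$\hom(V_0,F)-\hom(V_1,F)=r|F|.\tag{3.1}$$
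The same holds for the duals $V_0^\vee,V_1^\vee$.

A *letter* $(\pm,A)$ consists of a sign and an integral closed substack $A\subset\mathfrak T_\beta\times\Lambda$ of sheaves supported at the marked points. It defines a scheme $Z\to T$ as follows.

* For $+$, $Z$ parametrizes subsheaves $E'\subset E_t$ with $F=E_t/E'$ in $A$. Let $Q$ parametrize the quotients $V_0\twoheadrightarrow F$ with $F$ in $A$. Then $Z\subset Q$ is the zero scheme of the section of $\operatorname{Hom}(V_1,F)$ induced by $\varphi$.
* For $-$, $Z$ parametrizes torsion-free extensions $E'\supset E_t$ with $F=E'/E_t$ in $A$. Put $F^D=\mathcal Ext^2(F,\mathcal O)$, and let $Q$ parametrize the quotients $V_1^\vee\twoheadrightarrow F^D$ with $F$ in $A$. Then $Z\subset Q$ is the zero scheme of the section of $\operatorname{Hom}(V_0^\vee,F^D)$ induced by $\varphi^\vee$.

The second description holds because
$$R\operatorname{Hom}(F,E)[1]=[\operatorname{Hom}(V_1^\vee,F^D)\to\operatorname{Hom}(V_0^\vee,F^D)]$$
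in degrees $0,1$, and because $\mathcal Ext^2(E',\mathcal O)=\operatorname{coker}(V_1^\vee\to F^D)$ vanishes exactly when $E'$ is torsion-free.

In both cases $Q$ is projective over $T$ and open in a vector bundle over $T\times_\Lambda A$. Pull back $[A]\in H(A/\Lambda)$ to $Q$ and apply the localized Euler class of the section. For a letter of sign $-$, also multiply by $(-1)^{r|\beta|}$. We obtain
$$[Z]\in H_v(Z/T),\qquad v=\pm r|\beta|+\dim A-\dim\Lambda .$$

Up to the chosen sign, this is the virtual pullback attached to the perfect complex $R\operatorname{Hom}(E,F)$ or $R\operatorname{Hom}(F,E)[1]$. It is independent of the resolution, since acyclic complexes contribute trivially by multiplicativity of Euler classes; see [KV, §3]. It commutes with base change in $T$, and depends only on $E$ near the support of $F$.

The sheaves $E'$ form a family over $Z$, so we can iterate. A *word* $\omega$ in the letters gives a proper scheme $Z_\omega\to T$, a product class $[Z_\omega]$ and a *final family* $E'$. Its *total class* is the signed sum of the classes $\beta$ of its letters.

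### 3.3. Operators

Take a global family over a quasi-projective scheme $B$, classified by $\pi:B\to Y$, and put $T=B\times\Lambda$. A letter gives a Gysin map $Z^!:H_*(B)\to H_*(Z)$. Finite modifications preserve $\mu$-stability and containment in $\mathcal E$, so the final family gives a map $\pi':Z\to Y$. In case (c) we allow only $\Lambda=C^m$. For $\gamma\in H^*(\Lambda)$, define an operator $X(\gamma)$ by
$$X(\gamma)\,\pi_*v=\pi'_*(\gamma\cap Z^!v).\tag{3.2}$$

In cases (b) and (c), take the components of $Y$ for $B$.

In case (a), each component $Y_0$ is the base of an étale-locally trivial projective bundle $B$ carrying a family, namely $\mathbb PH^0(E_0(m))$ for $m\gg0$. By Leray–Hirsch, $H_*(Y_0)$ is the coequalizer of $H_*(B\times_{Y_0}B)\rightrightarrows H_*(B)$. Two families with the same classifying map differ by a line bundle from the base. Such a twist does not change $Q$ or the section. By Lemma 3 it does not change the class of $Q$ over $B$ either. Hence (3.2) defines $X(\gamma)$.

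By base change, (3.2) holds for every $B$. Consequently a product of operators is given by (3.2) for the corresponding word, with each letter using its own marked points.

We write $e_\kappa(\gamma)$ and $f_\kappa(\gamma)$ for the operators of $(+,A_\kappa)$ and $(-,A_\kappa)$, and $q_{\pm k}(\lambda)$ for those of $(\pm,D_k)$. Put $e_i=e_{[i,i+1)}$ and $f_i=f_{[i,i+1)}$, and
$$\mathbf e_\kappa=e_\kappa(1)/|\operatorname{Aut}\kappa|,\qquad \mathbf f_\kappa=f_\kappa(1)/|\operatorname{Aut}\kappa|.$$
Virtual pullback commutes with proper pushforward. So $\mathbf e_\kappa$ and $\mathbf f_\kappa$ also arise by applying the construction directly to $[\mathfrak T_\kappa]$, without marked points.

### 3.4. Comparing words

Given finitely many words over $T$, let $Z$ be the disjoint union of their schemes. Call two points equivalent if they lie over the same $t$ and their final sheaves coincide as subsheaves of $E_t^{\vee\vee}$. Let $G$ be the quotient topological space.

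**Lemma 4.** *The space $G$ is locally compact, Hausdorff and proper over $T$. Each fibre $G_t$ is homeomorphic to a closed subvariety of the product of the punctual Quot schemes of $E_t^{\vee\vee}$ at the distinct marked points.*

*Proof.* Since $Z\to T$ is proper, the first claim follows once the relation is closed.

Let $E',E''$ be the two final families on $Z\times_TZ$. They agree off $\Gamma$, and $I^aE'\subset E''$ for large $a$. On a fibre, $E'\subset E''$ holds exactly when the maps $h:E'\to E''/hE''$ vanish there, where $h$ runs over local generators of $I^a$. Thus the relation is constructible.

It is also stable under specialization. Over a discrete valuation ring, two generically equal final families agree outside finitely many closed points of the special fibre. Both have depth at least $2$ at these points, so they agree everywhere.

Over $Z_t$, the final family maps to the constant family $E_t^{\vee\vee}$ by Hartogs' theorem, and this map is fibrewise injective. We get a proper morphism to the product of Quot schemes, whose fibres are the equivalence classes. ∎

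For global families, $\pi'$ factors continuously through $G$. Therefore **a linear relation among the classes $[Z_\omega]$ in $H(G/B\times\Lambda)$, valid for all $B$, implies the same relation among operators.** Such a relation may also be restricted to $C^m\subset\Lambda$.

## 4. The local model

The *defect* of a torsion-free $E$ at a point $p$ is $\ell_p=|(E^{\vee\vee}/E)_p|$. By local duality it equals $|(\operatorname{coker}\varphi^\vee)_p|$.

Let $\mathfrak T_\beta^{(c)}\subset\mathfrak T_\beta\times\Lambda$ be the substack of sheaves killed by $I^c$. Let $\mathcal H_\beta^\pm$ be the scheme $Z$ of §3.2 formed with $\mathfrak T_\beta^{(c)}$ in place of $A$.

**Proposition 5.** *Let $E$ be a global family over $B$, and let $c$ be sufficiently large. There exist an affine-space bundle $P\to B\times\Lambda$, an open neighbourhood $\widetilde T\subset P\times\mathbb A^m$ of $P\times0$, and a family $\widetilde E$ over $\widetilde T$ with the following properties.*

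1. *Over $P\times0$, the family $\widetilde E$ is the pullback of $E$.*
2. *The defects of $\widetilde E$ at the marked points are at most $c$.*
3. *Every map $\mathcal H^\pm_\beta(\widetilde E)\to B\times\mathfrak T^{(c)}_\beta$ is smooth of relative dimension $M\pm r|\beta|$, where $M$ is the relative dimension of $\widetilde T$ over $B\times\Lambda$.*

*Proof.* Jouanolou's lemma [J] states that every quasi-projective scheme has a vector bundle torsor with affine total space. Choose such torsors $P\to B\times\Lambda$ and $J\to S$, the latter under a bundle $W$.

We first construct an affine étale neighbourhood of $\Gamma\subset P\times S$. The scheme $\Gamma$ is finite over $P$, hence affine, so it has a lift $\sigma:\Gamma\to P\times J$. On the preimage of $\Gamma$ in $P\times J$, subtracting $\sigma$ defines a section of $W$. Extend this section to the affine scheme $P\times J$. Its zero scheme meets the fibres over $\Gamma$ transversally, exactly in $\sigma(\Gamma)$. So it is étale over $P\times S$ along $\sigma(\Gamma)$. Invert a function that equals $1$ on $\sigma(\Gamma)$ and vanishes on the non-étale locus. This gives the required affine $U$.

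Resolve $E$ on $U$. The $\mathcal O(P)$-module $\operatorname{Hom}_U(V_1,V_0)/I^c$ is finite. Lift generators to $\psi_1,\dots,\psi_m\in\operatorname{Hom}_U(V_1,V_0)$ and put
$$\varphi_s=\varphi+\sum s_j\psi_j,\qquad \widetilde E=\operatorname{coker}\varphi_s .$$
Remove from $U\times\mathbb A^m$ the closed set where the degeneracy locus of $\varphi_s$ is not quasi-finite over $P\times\mathbb A^m$. On what remains, $\varphi_s$ is fibrewise injective, so $\widetilde E$ is flat. Its fibres have projective dimension at most $1$ and are locally free in codimension $1$. They are therefore torsion-free, and they have type $r$.

Let $\widetilde T$ be the set where no marked point has been removed and all defects at marked points are at most $c$. It is open, because by Nakayama's lemma $\ell_p\le c$ is equivalent to $|\operatorname{coker}\varphi_s^\vee/\mathfrak m_p^{c+1}|\le c$. The defects of $E$ are bounded on $B$, so $\widetilde T\supset P\times0$ for large $c$. This gives 1 and 2.

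For 3, the ambient scheme $Q$ is smooth over $B\times\mathfrak T^{(c)}_\beta$. At a quotient $\rho:V_0\twoheadrightarrow F$, the equation $\rho\varphi_s=0$ is affine-linear in $s$. Its linear part surjects onto $\operatorname{Hom}(V_1,F)$, because $U$ is affine and $I^cF=0$. So the zero scheme is smooth over $B\times\mathfrak T_\beta^{(c)}$, and (3.1) gives its relative dimension. For the sign $-$, argue in the same way with $\varphi_s^\vee$. ∎

To prove a relation in $H(G/B\times\Lambda)$, it now suffices to prove it for $\widetilde E$. One then restricts to $P\times0$ and descends along the affine-space bundle. For $\widetilde E$ we regard all classes as classes over $B$, so that Lemma 3 applies.

**Lemma 6.** *Fix $b\in B$ and a point of $\Lambda$. Consider the part of $G$ above them where the initial and final sheaves have defects $\ell_p$ and $\ell'_p$ at the distinct marked points $p$. Its dimension is at most*
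$$M+r\sum_p(\ell_p'-\ell_p)-\nu,$$
*where $\nu$ is the number of nonzero terms among all the $\ell_p$ and $\ell'_p$.*

*Proof.* The defects are upper semicontinuous, by the Nakayama argument above. Each relevant $t\in\widetilde T$ gives a point of some $\mathcal H^-_\beta$, by taking the double dual of $\widetilde E_t$ at the marked points. By Proposition 5 and Lemma 1, these $t$ form a set of dimension at most $M-\sum_{\ell_p>0}(r\ell_p+1)$.

A punctual Quot scheme of $\widetilde E_t^{\vee\vee}$ of colength $\ell'>0$ is open in a vector bundle of rank $r\ell'$ over a stack of dimension at most $-1$. By Lemma 4, the fibre over $t$ has dimension at most $\sum_{\ell'_p>0}(r\ell'_p-1)$. Add the two bounds. ∎

## 5. The relations

### 5.1. Products of letters of the same sign

Let $\kappa,\kappa'$ be lists of $m,m'$ segments. A *matching* $\mu$ is a set of disjoint pairs, possibly empty. Each pair consists of an entry $[j,k)$ of $\kappa$ and an entry $[i,j)$ of $\kappa'$, after translation by multiples of $n$. Replace each pair by $[i,k)$ and identify its two marked points. This gives a cycle $A_\mu\subset\mathfrak T\times C^{m+m'}$ lying over a partial diagonal.

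**Proposition 7.** *Consider the word "$(+,A_{\kappa'})$, then $(+,A_\kappa)$", or the word "$(-,A_\kappa)$, then $(-,A_{\kappa'})$". Its class in $H(G/B\times\Lambda)$ is the sum over $\mu$ of the classes of the letters $A_\mu$ with the same sign.*

*Proof.* Pass to the local model. Let $\mathrm{Fl}$ be the stack of pairs $F'\subset F$ with $F'\in A_\kappa$ and $F/F'\in A_{\kappa'}$, and let $\beta$ be the class of $F$. The scheme of the word is the base change of $\mathcal H^\pm_\beta$ to $\mathrm{Fl}$, and $G$ is a closed subset of $\mathcal H_\beta^\pm$.

All the classes have degree $D=M\pm r|\beta|$ over $B$. On $G$, the marked points are exactly the support of $F$. By Lemma 1 and Proposition 5, $\dim G_b\le D$, and the locus where $F$ is not regular has smaller dimension. By Lemma 3 we may fix $b$ and assume that $F$ is regular. Then $F'$ and $F/F'$ are regular too.

We claim that the regular part of $\mathrm{Fl}$ is $\bigsqcup_\mu A_\mu^\circ$ scheme-theoretically. Take a point over an Artin ring and work at one support point, in the chart (2.1). The characteristic polynomials of $y$ on $F'$ and $F/F'$ are powers $y^{\ell_1}$ and $y^{\ell_2}$. Thus $a=y^{\ell_1+\ell_2}$ and $F'=y^{\ell_2}F$, and the marked points there equal $b(0)$. Conversely, each point of $A_\mu^\circ$ gives such a flag. This proves the claim.

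On the regular locus, all our zero schemes are therefore smooth of the expected dimension inside smooth varieties. Their virtual classes are fundamental classes, up to the common sign $(-1)^{r|\beta|}$ in the second case. The identity follows. ∎

The empty matching cancels in a commutator. So, for single segments, Proposition 7 says that
$$\mathsf E_{ji}\gamma\mapsto e_{[i,j)}(\gamma),\qquad \mathsf E_{ij}\gamma\mapsto f_{[i,j)}(\gamma)\tag{5.1}$$
are representations of $\mathfrak n_+\otimes H^*(C)$ and $\mathfrak n_-\otimes H^*(C)$.

Now forget the marked points. The coefficient of $\mathbf e_{\kappa''}$ in $\mathbf e_\kappa\mathbf e_{\kappa'}$ counts the choices of a submodule in each segment of $\kappa''$, with total submodule $M_\kappa$ and total quotient $M_{\kappa'}$. These choices are the fixed points, on the Hall variety, of the torus that scales the segments. Hence
$$\mathbf e_\kappa\mathbf e_{\kappa'}=\sum g^{\kappa''}_{\kappa\kappa'}\mathbf e_{\kappa''},\qquad \mathbf f_{\kappa'}\mathbf f_{\kappa}=\sum g^{\kappa''}_{\kappa\kappa'}\mathbf f_{\kappa''}.\tag{5.2}$$

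### 5.2. Commutators

Consider the pairs
$$(e_i,f_j),\qquad(q_k,e_i),\qquad(q_k,f_i),\qquad(q_k,q_l),$$
with $n\ge2$ in the first three. Let $\Delta\subset\Lambda$ be the locus where the two marked points coincide. It has codimension $1$ for the first pair and $2$ for the others.

**Proposition 8.** *The commutator class is zero if the total class is nonzero. Otherwise it is $\xi\cap[B\times\Delta]$, supported on the locus $E'=E$. Here $\xi\in H^2(B\times C)$ for $(e_i,f_i)$, and $\xi\in H^0(B\times S)$ for $(q_k,q_{-k})$.*

*Proof.* Pass to the local model. If the total class is zero, include the trivial modification over $\Delta$ among the words. The closed locus $G_0\subset G$ where the final and initial sheaves agree is then $\widetilde T|_\Delta$. If the total class is nonzero, $G_0$ is empty.

Let $w$ be the signed total length of the word. The commutator has degree $D=M+\dim\Lambda+rw-2$ over $B$. By Lemma 6, the strata of $G_b$ have dimension at most
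$$D+2-\nu\ \text{ off }\Delta,\qquad D+2-\nu-\operatorname{codim}\Delta\ \text{ over }\Delta .$$

Off $\Delta$, the initial and final sheaves differ at both marked points, so $\nu\ge2$. Over $\Delta$ and outside $G_0$, we have $\nu\ge1$. For the pair $(e_i,f_j)$ the two defects over $\Delta$ are equal, so in fact $\nu=2$. Thus $(G\setminus G_0)_b$ has dimension at most $D$, and its part over $\Delta$ has dimension less than $D$.

Off $\Delta$, both words give the fibre product of the two one-letter schemes, with the same class. By Lemma 3, the commutator vanishes on $G\setminus G_0$. It therefore comes from $H_D(G_0/B)$. This group is zero if $G_0$ is empty, and otherwise equals $H^{4-2\operatorname{codim}\Delta}(\widetilde T|_\Delta)$. Now restrict to $P\times0$ and descend. ∎

### 5.3. The diagonal terms

**Proposition 9.** *For $[e_i,f_i]$, the class $\xi$ equals*
$$\eta_i=c_1(\mathrm{gr}_{i+1}E)-c_1(\mathrm{gr}_iE)+r\tau .$$

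*Proof.* Since $\Delta_*$ is injective, it suffices to push the commutator forward to $B\times C\times C$. Let
$$\Phi_i(w)=w^r-c_1(\mathrm{gr}_iE)w^{r-1}+\cdots$$
be the Chern series of $\mathrm{gr}_iE$. Let $L$ be the tautological line bundle given by $F_i$.

For $e_i$, the scheme $Q$ parametrizes quotient lines $L$ of $\mathrm{gr}_iV_0|_x$, and the section lies in $(\mathrm{gr}_iV_1)^\vee\otimes L$. For $f_i$, the Koszul resolution of the simple sheaf gives
$$\operatorname{Ext}^2(F,V)=\mathrm{gr}_{i+1}V|_x\otimes T_C\otimes L^{-1}.$$
So $Q$ parametrizes lines $L\subset\mathrm{gr}_{i+1}V_1|_x\otimes T_C$, and the section lies in $\mathrm{gr}_{i+1}V_0\otimes T_C\otimes L^{-1}$.

By the projective bundle formula, including our sign $(-1)^r$, a polynomial $h(c_1L)$ pushes forward to
$$[w^{-1}]\,\frac{h(w)}{\Phi_i(w)}\quad\text{for }e_i,\qquad -[w^{-1}]\,h(w)\Phi_{i+1}(w-\tau)\quad\text{for }f_i .$$

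In $K$-theory, $e_i$ adds $L\otimes\mathcal O_\Delta$ to $\mathrm{gr}_{i+1}$, and $f_i$ adds $L\otimes\mathcal O_\Delta$ to $\mathrm{gr}_i$. Using $\Delta^2=\tau\Delta$, both words push forward to
$$-[w_1^{-1}w_2^{-1}]\ \frac{\Phi_{i+1}(w_2-\tau)}{\Phi_i(w_1)}\Big(1-\frac{\Delta}{w_2-w_1}\Big).$$
Here $\Phi_i$ is taken at the marked point of $e_i$, and $\Phi_{i+1}$ and $\tau$ at that of $f_i$. One expands for $w_1\gg w_2$ in $e_if_i$, and for $w_2\gg w_1$ in $f_ie_i$. The difference is
$$-\Delta\cdot[w^{-1}]\frac{\Phi_{i+1}(w-\tau)}{\Phi_i(w)}=\Delta\cdot\eta_i .\qquad∎$$

**Proposition 10.** *For $[q_k,q_{-k}]$ with $k>0$, we have $\xi=Nk$.*

*Proof.* In the local model, $\xi$ is constant on the irreducible variety $\widetilde T_b|_\Delta$. Evaluate it at a point where the marked point is off $C$ and $\widetilde E$ is locally free there. After trivializing $\widetilde E$, all schemes and classes near this point are smooth pullbacks of those for the constant family $\mathcal O_S^N$ with $n=1$. The number $\xi$ is the multiplicity of the diagonal in the resulting cycle. So $\xi=\xi_k$ depends only on $S,N,k$, and we may take $n=1$ and $Y=\operatorname{Quot}(\mathcal O_S^N)$.

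For $n=1$, (5.2) is the multiplication rule of monomial symmetric functions. By Lemma 2, the power sums correspond to $q_{\pm k}([C])$. Hence
$$\sum_\ell\mathbf e_{(1^\ell)}w^\ell=\exp\sum_{k>0}\frac{(-1)^{k-1}}k\,q_k([C])\,w^k,$$
and similarly for $\mathbf f$ and $q_{-k}$. The component $\mathfrak T_{(1^\ell)}$ is the smooth stack of $\mathcal O_C$-modules of length $\ell$.

Choose smooth curves $C_1,C_2$ meeting transversally in $m>0$ points. Let $v_0=[\mathcal O_S^N]$, and write $\mathbf f^{C_2}_{(1^\ell)}\mathbf e^{C_1}_{(1^\ell)}v_0=a_\ell v_0$. Proposition 8 gives
$$\sum a_\ell w^\ell=\exp\Big(-m\sum_{k>0}\xi_k\,w^k/k^2\Big).\tag{5.3}$$

We now compute $a_\ell$ directly. The first step gives the smooth variety $\operatorname{Quot}(\mathcal O^N_{C_1},\ell)$. In the second step the final sheaf is necessarily $\mathcal O_S^N$, also in families. So the scheme $Z$ of the word is $\operatorname{Quot}(\mathcal O^N_{C_1\cap C_2},\ell)$. This is a disjoint union of products of $m$ Grassmannians, with tautological quotient bundles $W_j$.

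Thus $Z$ is smooth, and its virtual class is $(-1)^{N\ell}$ times the Euler class of the excess bundle $T_Z-T^{\rm vir}$. Here
$$T^{\rm vir}=\operatorname{Hom}(\mathcal O^N,F)-R\operatorname{Hom}_{C_1}(F,F)-R\operatorname{Hom}_{C_2}(F,F)-R\operatorname{Hom}_S(F,\mathcal O^N)+R\operatorname{Hom}_S(F,F).$$
The three terms $R\operatorname{Hom}(F,F)$ vanish in $K$-theory, because $F=\bigoplus W_j\otimes\mathcal O_{x_j}$ with fixed points $x_j$. Hence $T^{\rm vir}=\sum_j(NW_j-NW_j^\vee)$, and the excess class is
$$\sum_j(NW_j^\vee-W_j\otimes W_j^\vee)=T_Z^\vee .$$

A Grassmannian of quotients of rank $\ell$ therefore contributes
$$(-1)^{N\ell+\ell(N-\ell)}\binom N\ell=(-1)^\ell\binom N\ell .$$
So $\sum a_\ell w^\ell=(1-w)^{Nm}$, and (5.3) gives $\xi_k=Nk$. ∎

## 6. Proofs of the theorems

### 6.1. Theorem A

Part 2 is (5.2). Write $H=H^*(C)$, and suppose first that $n\ge2$.

The class $\eta_i$ is unchanged when $E$ is twisted by a line bundle from the base, so it descends to $Y\times C$. Let $h_i(\gamma)$ be the cap product with $\int_C\gamma\eta_i$. These operators supercommute. Since $\mathrm{gr}_{i+n}E=\mathrm{gr}_iE\otimes\mathcal O_C(C)$,
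$$\sum_{i\in\mathbb Z/n}h_i(\gamma)=r(d+n\chi)\,\epsilon(\gamma).\tag{6.1}$$

The modification $e_j$ subtracts the graph of its marked point from $c_1(\mathrm{gr}_j)$ and adds it to $c_1(\mathrm{gr}_{j+1})$. The modification $f_j$ does the opposite. With $(a_{ij})$ the affine Cartan matrix, it follows that
$$[h_i(\gamma),e_j(\gamma')]=a_{ij}e_j(\gamma\gamma'),\qquad[h_i(\gamma),f_j(\gamma')]=-a_{ij}f_j(\gamma\gamma').$$
Propositions 8 and 9 give $[e_i(\gamma),f_j(\gamma')]=\delta_{ij}h_i(\gamma\gamma')$.

Write $\widehat{\mathfrak{sl}}_n=\mathfrak s_-\oplus\mathfrak h\oplus\mathfrak s_+$, where $\mathfrak h$ has basis $h_i$. Formula (5.1) and the $h_i(\gamma)$ define a linear map $\rho$ on $\widehat{\mathfrak{sl}}_n\otimes H$. It is a homomorphism on $(\mathfrak h\oplus\mathfrak s_\pm)\otimes H$, because $\mathfrak s_\pm\otimes H$ is generated by its simple root spaces.

Consider the identity $[\rho x,\rho x']=\rho[x,x']$. For $x=e_i\gamma$ and $x'\in\mathfrak s_-\otimes H$, it follows from the Jacobi identity by induction on the height of $x'$. The elements $x$ for which it holds for all $x'$ form a subalgebra, so it holds for all $x\in\mathfrak s_+\otimes H$. Thus $\rho$ is a homomorphism. By (6.1), it gives an action of $\mathfrak{sl}_n[t^{\pm1}]\otimes H\oplus\mathbb Q\mathbf c\subset\mathfrak g$.

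Now let $n\ge1$. For $k\ne0$, let $p_k(\gamma)$ be the image of $\mathrm{Id}\,t^k\gamma$ under (5.1), and put $p_0=0$. By Lemma 2, the class defining $p_k$ is the restriction to $C$ of the class defining $q_k$.

Restrict Propositions 8 and 10 to $C\times C$. The diagonal of $S\times S$ restricts to $\Delta_*c_1(\mathcal O_C(C))$. So the $p_k$ commute with $\widehat{\mathfrak{sl}}_n\otimes H$, and
$$[p_k(\gamma),p_l(\gamma')]=k\,\delta_{k+l,0}\,Nd\,\epsilon(\gamma\gamma').$$
Since $(\mathrm{Id}|\mathrm{Id})=Nd$ and $(\mathrm{Id}|\mathfrak{sl}_n)=0$, part 1 follows in all three cases. Part 3 follows from Propositions 8 and 10, Lemma 2 and the projection formula. ∎

### 6.2. Theorem B

The sheaf $\mathcal Ext^1(E,E)$ has finite support, and $\mathcal Ext^2(E,E)=0$. The hypothesis therefore gives $\operatorname{Ext}^2(E,E)=0$ and a surjection $\operatorname{Ext}^1(E,E)\to H^0(\mathcal Ext^1(E,E))$. So the projective bundle $B\to Y_0$ of §3.3 is smooth and irreducible. Moreover, every first-order change of $\varphi$ near a finite set of points is induced, up to isomorphism of the deformed sheaf, by a tangent vector to $B$.

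The argument for Proposition 5(3) now applies with $T_bB$ in place of the parameters $s$. It shows that the schemes of all modifications of class $\beta$ over $B$ are smooth over $\mathfrak T_\beta$, of relative dimension $\dim B\pm r|\beta|$. By Lemma 1, the preimage of $\mathfrak T^C_\beta$ has the asserted pure dimension. The virtual pullback of $[\mathfrak T_\kappa]$ is the fundamental class of its preimage.

It remains to show that this preimage is irreducible and nonempty. The proof of Lemma 6 applies with $M=\dim B$. With $j$ support points moving on $C$, it bounds the dimension by $\dim B+r|\beta|+j-\nu$. The sheaf $E'$ is singular at all $j$ points. So the locus where $E$ is also singular at one of them has $\nu>j$ and is nowhere dense.

Off that locus, the preimage of $\mathfrak T_\kappa^\circ$ is the open set of surjections in the vector bundle $\operatorname{Hom}(E,F)$ over a nonempty open subset of $B\times\mathfrak T_\kappa^\circ$. It is therefore irreducible. It is nonempty because a regular $F$ is locally generated by one homogeneous element and $r\ge1$. ∎

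### 6.3. Theorem C

The vector $v_0$ is killed by $\mathfrak n_-\otimes H$, and
$$h_i(\gamma)v_0=\epsilon(\gamma)\,(\deg\mathrm{gr}_{i+1}\mathcal E-\deg\mathrm{gr}_i\mathcal E+\chi)\,v_0 .$$

We use [FK, Theorem 1]. It states that the quotients $F$ of $\mathcal E$ supported at one point of $C$, with a given shape having $m$ segments, form a pseudoaffine space (a tower of affine-space fibrations) of dimension $|F|-m$.

Stratify $K$ by the shape of $F$. Let $\kappa$ have class $\beta$ and $m$ segments. The space $K$ is open in a vector bundle over $\mathfrak T^C$. So, by Lemma 1, the stratum $K^\kappa$ is irreducible of dimension $|\beta|$, and its regular locus is dense.

The ranks of the powers of $y$ are constant on $K^\kappa$. Hence the graded pieces of
$$(\ker y\cap y^{a-1}F)/(\ker y\cap y^aF)$$
are flat families of $\mathcal O_C$-modules. Their supports give a morphism $\varpi:K^\kappa\to C^m/\operatorname{Aut}\kappa$, which records the positions of the segments. The target is smooth.

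By the quoted theorem, every fibre of $\varpi$ has the compactly supported cohomology of $\mathbb A^{|\beta|-m}$. So $R\varpi_!\mathbb Q$ is concentrated in one degree and has one-dimensional stalks. The fundamental class defines a map $R\varpi_!\mathbb Q\to\mathbb Q[-2(|\beta|-m)]$. This map is nonzero on every stalk, by positivity of proper intersection multiplicities. It is therefore an isomorphism, and so is
$$H^*(C^m)^{\operatorname{Aut}\kappa}\to H^{BM}_*(K^\kappa),\qquad\gamma\mapsto\varpi^*\gamma\cap[K^\kappa].$$

For invariant $\gamma$, the class $e_\kappa(\gamma)v_0$ comes from the closure of $K^\kappa$. It restricts on $K^\kappa$ to $|\operatorname{Aut}\kappa|\,\varpi^*\gamma\cap[K^\kappa]$, since the marked points lift $\varpi$ on the dense regular locus and hence everywhere over $K^\kappa$. The long exact sequences of the stratification therefore split, and these classes give an isomorphism
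$$\bigoplus_\kappa H^*(C^m)^{\operatorname{Aut}\kappa}\cong H_*(K).$$

By Proposition 7,
$$e_{\theta_1}(\gamma_1)\cdots e_{\theta_m}(\gamma_m)=e_\kappa(\gamma_1\boxtimes\dots\boxtimes\gamma_m)+(\text{terms with fewer segments}).$$
Also, $e_\kappa(\gamma)$ depends only on the $\operatorname{Aut}\kappa$-average of $\gamma$. The Poincaré–Birkhoff–Witt theorem now shows that $U(\mathfrak n_+\otimes H)\to H_*(K)$ is bijective. The top-degree classes are those with all $\gamma_j=1$, so $\mathbf M$ is freely generated by $v_0$ over $U(\mathfrak n_+)$. ∎

### 6.4. Comparison with the operators of [FK]

By (5.2), our $e_i(1)$ and $p_k(1)$, for $k>0$, act on $\mathbf M$ by the matrices of $e_i$ and $\mathbf a_k$ given in [FK, §5.2, §7.3]. The operators $h_i$ also agree. The $e_i(1)$ and $p_k(1)$ generate $\mathfrak n_+$. So an operator on $\mathbf M$ that kills $v_0$ is determined by its commutators with them.

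These commutators are computed in [FK, §§6–7] on the dual space, and transposition reverses their signs. It follows that the operator $f_i$ of [FK] is our $-f_i(1)$.

On the dual space, [FK] define $\mathbf a_{-k}$ as multiplication by $(d+n\chi)\,\zeta(P_{kn})$, for an explicit polynomial $\zeta(P_{kn})$. They show that this polynomial commutes with the $e_i$ and satisfies $[\mathbf a_l,\zeta(P_{kn})]=\delta_{kl}\,kn$. Comparing with §6.1, our geometric operator is
$$p_{-k}(1)|_{\mathbf M}=-d\cdot\zeta(P_{kn})^{\mathsf T}.$$
This answers the question in the last remark of [FK]: their operator is given by a Hecke correspondence, up to sign, after $d+n\chi$ is replaced by $C^2$.
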